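\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\title{\sc Random Surface Growth with a Wall by Time Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis proved that push-block dynamics with a wall and position dependent rates, started from the fully packed configuration, are determinantal at each fixed time, with a kernel expressed through orthogonal polynomials. We give a short proof of this theorem and of its version for a general function $\psi$. Reversing time in the dynamics reverses the order in which the levels push one another, and this gives the law of the whole array in one step. The kernel is then identified by a row operation in a single determinant and three short checks. We use no intertwining relations, no Eynard-Mehta theorem and no biorthogonalization.
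\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Growth models with a wall}

Push-block dynamics on interlacing arrays go back to Borodin and Ferrari \cite{BF}, Warren \cite{Warren}, and Warren and Windridge \cite{WW}. For models with a wall, correlation kernels were computed for special jump rates in \cite{BK}, \cite{Cerenzia} and \cite{CK}. The main theorem of Assiotis \cite{A} covers all of these and allows the rates of any birth and death chain with compact spectrum. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{The model}

Let $\mathbb{N}=\{0,1,\dots\}$. Fix birth rates $(\lambda_i)_{i\in\mathbb N}$ and death rates $(\mu_i)_{i\in\mathbb N}$, all positive except $\mu_0=0$. The generators of the chain and of its Siegmund dual are, with $f(-1)=0$,
\begin{align*}
\mathcal{D}f(i)&=\lambda_i\big(f(i+1)-f(i)\big)+\mu_i\big(f(i-1)-f(i)\big),\\
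\hat{\mathcal{D}}f(i)&=\mu_{i+1}\big(f(i+1)-f(i)\big)+\lambda_i\big(f(i-1)-f(i)\big).
\end{align*}
They are reversible for $\pi_i=\prod_{j=1}^i\lambda_{j-1}/\mu_j$ and $\hat\pi_i=\lambda_0/(\lambda_i\pi_i)$ respectively. Define polynomials $Q_i,\hat Q_i$ of degree $i$ by
\begin{align*}
Q_0=\hat Q_0=1,\qquad \mathcal{D}Q(x)=-xQ(x),\qquad \hat{\mathcal{D}}\hat Q(x)=-x\hat Q(x),
\end{align*}
where the generators act on the index. The spectral measure $\mathfrak w$ of \cite{KMdiff} is a probability measure on $[0,\infty)$ with $\pi_i\int Q_iQ_j\,d\mathfrak w=\delta_{ij}$. Let $\mathfrak I$ be its support, let $I^+=\sup\mathfrak I$, and put $d\hat{\mathfrak w}(x)=x\,d\mathfrak w(x)/\lambda_0$. For $k\in\mathbb N$ we write
\begin{align*}
\bar k=\lceil k/2\rceil,\qquad (Q^k,\pi^k,\mathfrak w^k)=\begin{cases}(Q,\pi,\mathfrak w)& k\textnormal{ odd},\\ (\hat Q,\hat\pi,\hat{\mathfrak w})& k \textnormal{ even}.\end{cases}
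\end{align*}

A \textit{pattern} $X$ has $\bar k$ particles on level $k\ge1$, at positions $X^k_1<\dots<X^k_{\bar k}$ in $\mathbb N$, subject to the interlacing conditions
\begin{align*}
X^k_1\le X^{k+1}_1<X^k_2\le\cdots\le X^{k+1}_{\bar k}\quad(k\textnormal{ odd}),\\
X^{k+1}_1\le X^{k}_1<X^{k+1}_2\le\cdots<X^{k+1}_{\bar k+1}\quad(k\textnormal{ even}).
\end{align*}
Our level $k$ is called $(k-\bar k,\bar k)$ in \cite{A}. The \textit{fully packed} pattern $X^\circ$ has positions $0,1,\dots,\bar k-1$ on level $k$.

In the \textit{alternating construction} of \cite{A}, particles attempt jumps independently, at the rates of $\mathcal D$ on odd levels and of $\hat{\mathcal D}$ on even levels. An attempt that would violate interlacing with the level below is blocked. Any other attempt succeeds, and particles on higher levels are pushed one step in the same direction as far as is needed to restore interlacing. The first $N$ levels form a Markov chain for every $N$.

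\subsection{The correlation kernel}

Suppose that $\mathfrak I$ is compact, and let $\psi$ be an entire function which is positive on $[0,I^+]$. Let $\mathsf C$ be a positively oriented loop around $[0,I^+]$ with no zero of $\psi$ on or inside it. For a position $i$ on level $k$ and a position $j$ on level $l$, set
\begin{align}\label{kernel}
\mathcal K^\psi(k,i;l,j)={}&\frac1{2\pi\mathsf i}\oint_{\mathsf C}\int_{\mathfrak I}\pi^k_iQ^k_i(x)Q^l_j(u)\frac{x^{\bar k}}{u^{\bar l}}\frac{\psi(x)}{(x-u)\psi(u)}\,d\mathfrak w^k(x)\,du\nonumber\\
&+\mathbf 1(k\ge l)\int_{\mathfrak I}\pi^k_iQ^k_i(x)\,x^{\bar k-\bar l}\,Q^l_j(x)\,d\mathfrak w^k(x).
\end{align}
The following is Theorem 1.3 of \cite{A}.

\begin{thm}\label{main}
Let $\mathfrak I$ be compact and let $X(t)$ be the alternating construction started from $X^\circ$. For $t\ge0$ and distinct pairs $z_1,\dots,z_p$, each consisting of a level and a position,
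\begin{align*}
\mathbb P\big(z_1,\dots,z_p\in X(t)\big)=\det\big[\mathcal K^{\psi}(z_a;z_b)\big]_{a,b=1}^p,\qquad \psi(x)=e^{-tx}.
\end{align*}
\end{thm}

For general $\psi$, put $\Psi(i,j)=\pi_j\int\psi\, Q_iQ_j\,d\mathfrak w$. Give a pattern with $N=2n-1$ levels the real weight
\begin{align}\label{weight}
w^\psi(X)=\det\big[\Psi(a-1,X^N_b)\big]_{a,b=1}^n\ \prod_{k=1}^{N-1}\prod_{b=1}^{\bar k}\pi^k_{X^k_b}.
\end{align}

\begin{thm}\label{mainpsi}
Let $\mathfrak I$ be compact and let $\psi$ be entire and positive on $[0,I^+]$. The sum $Z=\sum_Xw^\psi(X)$ converges absolutely and is not zero. For distinct $z_1,\dots,z_p$ on levels $1,\dots,N$,
\begin{align*}
\frac1Z\sum_{X\ni z_1,\dots,z_p}w^\psi(X)=\det\big[\mathcal K^{\psi}(z_a;z_b)\big]_{a,b=1}^p .
\end{align*}
\end{thm}

This contains the more general form of the main theorem in \cite[Theorem 10.4]{A}, which concerns a measure $\Xi^\psi$ with $\psi(x)=e^{-tx}\prod_r(1-\alpha_rx)$. By definition, the restriction of $\Xi^\psi$ to $N$ levels is proportional to (\ref{weight}) with the polynomials $Q_0,\dots,Q_{n-1}$ that label the rows replaced by $1,x,\dots,x^{n-1}$. This replacement only multiplies the determinant by a constant. The borderline case $\alpha_rI^+=1$, where no contour $\mathsf C$ exists, is treated in Remark \ref{border}.

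\subsection{Strategy of proof and earlier work}

The proof in \cite{A} has two stages. The law of $X(t)$ is found in Sections 2 and 3 there. A coalescing flow gives a block determinant, which is shown to be the transition kernel of two levels. This leads to intertwinings, and the levels are assembled inductively using Doob transforms and the theory of Markov functions. (As noted in \cite{A}, the assembly can instead be done with the couplings of \cite{BO}.) Sections 6 to 10 then compute the kernel, through branching rules for multivariate polynomials, a variant of the Eynard-Mehta theorem \cite{BR}, a biorthogonalization and a resummation of Taylor remainders. The later treatments of related models that we know of, \cite{A2}, \cite{A3} and \cite{Kuan}, also rest on intertwined single level dynamics and on computations of this type.

We replace each stage by one proposition.
\begin{itemize}
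\item Proposition \ref{reversal} says that the time reversal of the dynamics, with respect to a product weight, is the same dynamics with the top level pushing downwards. In reversed time the top level is therefore autonomous. Since $X^\circ$ is determined by its top level, the law of $X(t)$ follows at once.
\item Proposition \ref{criterion} says that any solution of a first order difference equation with two boundary conditions is a correlation kernel for (\ref{weight}). The kernel (\ref{kernel}) is such a solution by orthogonality and Cauchy's theorem.
\end{itemize}
Apart from textbook facts, the proofs of the two theorems quote only the Karlin-McGregor formula and the Lindstr\"om-Gessel-Viennot lemma.

Both steps have antecedents. For two levels of Brownian motions, the duality that exchanges the roles of the levels is due to Warren \cite[Section 2]{Warren}, who obtains it from his block determinant. Time reversal was also used to find the stationary law of a push-block array by FitzGerald \cite{Fitz}. What we add is that for general rates the duality can be read directly from the generator, on all levels together, and that it determines the law from the packed state.

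Proposition \ref{criterion} is in the spirit of Kenyon's formula for dimer statistics \cite{Kenyon}, since its hypotheses describe an inverse Kasteleyn matrix. Petrov \cite[Section 6]{Petrov} checks such relations for a contour integral kernel. Treating holes as extra endpoints of paths is a familiar device in tiling enumeration, see for example \cite{Gilmore}. Another route from non-intersecting paths to determinantal correlations is given in \cite{BCR}. The coordinates of Section \ref{coords} are those of \cite{BK}, and the identities of Section \ref{polys} are due to Karlin and McGregor \cite{KMdiff}, \cite{KMclass}.

\subsection{Contents of the paper}

Section \ref{prelim} sets up coordinates and the facts we need about the polynomials. Section \ref{dynamics} finds the law of $X(t)$, and Section \ref{correlations} completes the proofs of both theorems. Section \ref{further} is not needed for them. It removes the compactness assumption from Theorem \ref{main} and recovers the intertwinings of \cite[Theorem 1.1]{A}. We do not revisit the results of \cite{A} on branching graphs or scaling limits.

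\section{Birth and death chains and their polynomials}\label{prelim}

\subsection{Doubled coordinates}\label{coords}

A \textit{site} is a pair $(k,s)\in\mathbb N^2$ with $k+s$ odd. We identify position $i$ on level $k$ with the site $(k,2i)$ if $k$ is odd and with $(k,2i+1)$ if $k$ is even. Level $0$ carries no particles. Interlacing now reads:
\begin{itemize}
\item[(I)] From left to right, the particles of any two consecutive levels alternate between these levels, beginning with the odd one.
\end{itemize}
Put
\begin{align*}
m_{2i}=\pi_i,\qquad m_{2i+1}=\frac1{\lambda_i\pi_i}=\frac{\hat\pi_i}{\lambda_0},\qquad c(s,s+1)=c(s+1,s)=\frac1{m_sm_{s+1}},
\end{align*}
and $c(0,-1)=0$. Then $c(2i,2i+1)=\lambda_i$ and $c(2i,2i-1)=\mu_i$. So on every level, a particle at $s$ attempts to jump to $s+2\epsilon$, where $\epsilon=\pm1$, at rate $c(s,s+\epsilon)$. The symmetry of $c$ is the form that Siegmund duality takes here.

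\subsection{Orthogonal polynomials}\label{polys}

With the convention that all functions vanish at $-1$, define
\begin{align*}
\partial f(s)=\frac{f(s+1)-f(s-1)}{m_s},\qquad s\in\mathbb N .
\end{align*}
Then $\partial^2f(s)=\sum_{\epsilon}c(s,s+\epsilon)\big(f(s+2\epsilon)-f(s)\big)$, so $\partial^2$ is $\mathcal D$ on the even integers and $\hat{\mathcal D}$ on the odd ones. We view $Q(x)$ as the function $2i\mapsto Q_i(x)$ and $\hat Q(x)$ as the function $2i+1\mapsto\hat Q_i(x)$.

\begin{lem}\label{ladder}
We have $\partial\hat Q(x)=Q(x)$ and $\partial Q(x)=-x\hat Q(x)$. Moreover $\pi_i^k\int Q^k_iQ^k_j\,d\mathfrak w^k=\delta_{ij}$ for all $k$.
\end{lem}

\begin{proof}
Since $\partial$ commutes with $\partial^2$, the function $\partial\hat Q(x)$ solves the recurrence that defines $Q(x)$, and it equals $1$ at $0$. This proves the first identity, and applying $\partial$ gives the second. Written out, they say that $\hat Q_j=\sum_{r\le j}\pi_rQ_r$ and $\hat\pi_i\,x\hat Q_i/\lambda_0=Q_i-Q_{i+1}$. Hence
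\begin{align*}
\hat\pi_i\int\hat Q_i\hat Q_j\,d\hat{\mathfrak w}=\int(Q_i-Q_{i+1})\sum_{r\le j}\pi_rQ_r\,d\mathfrak w=\mathbf 1(i\le j)-\mathbf 1(i<j)=\delta_{ij}.
\end{align*}
\end{proof}

From now until Section \ref{further} we assume that $\mathfrak I$ is compact. The rates are then bounded, because the recurrence gives $\lambda_i+\mu_i=\pi_i\int xQ_i^2\,d\mathfrak w\le I^+$.

\begin{lem}\label{eigen}
For entire $\psi$ we have $\Psi=\psi(-\mathcal D)$, and $\sum_j\Psi(i,j)Q_j(u)=\psi(u)Q_i(u)$. The series converges absolutely and uniformly on bounded subsets of $\mathbb C$.
\end{lem}

\begin{proof}
The zeros of the orthogonal polynomial $Q_j$ are positive and $Q_j(0)=1$. So $|Q_j(u)|\le Q_j(-R)$ for $|u|\le R$. Entrywise we have $|\mathcal D|\le\mathcal D+2I^+\mathrm{Id}$, and therefore
\begin{align*}
\sum_j|\mathcal D^p(i,j)|\,Q_j(-R)\le(R+2I^+)^p\,Q_i(-R),\qquad p\ge0 .
\end{align*}
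We may thus sum $(-\mathcal D)^pQ(u)=u^pQ(u)$ against the Taylor coefficients of $\psi$. This proves the expansion for the matrix $\psi(-\mathcal D)$. Integrating it against $\pi_jQ_j\,d\mathfrak w$ shows that this matrix is $\Psi$.
\end{proof}

\section{Time reversal of push-block dynamics}\label{dynamics}

\subsection{Upward and downward dynamics}

Consider patterns on a finite block of consecutive levels. Sites outside the block count as empty.

\begin{defn}
In the upward dynamics, a particle at $(k,s)$ has a clock of rate $c(s,s+\epsilon)$ for each $\epsilon=\pm1$. The clock is blocked if $(k-1,s+\epsilon)$ is occupied. When an unblocked clock rings, the maximal string of particles
\begin{align}\label{string}
(k,s),\ (k+1,s+\epsilon),\ \dots,\ (k+p,s+p\epsilon)
\end{align}
is shifted by $2\epsilon$. If the result is not a pattern, the process is killed. The downward dynamics are defined in the same way with the order of the levels reversed. The leading level is the lowest one in the upward dynamics and the highest one in the downward dynamics.
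\end{defn}

We write $\mathcal L^\uparrow,\mathcal L^\downarrow$ for the generators and $P^\uparrow_t,P^\downarrow_t$ for the transition probabilities. See Figure \ref{fig} for an example of a move.

\begin{lem}\label{leading}
In either dynamics, killing occurs exactly when a particle of the leading level jumps onto another particle of that level or to $-1$. In particular the leading level evolves autonomously, as independent chains killed at such a jump.
\end{lem}

\begin{proof}
Condition (I) is unchanged when the order of the levels is reversed, so we only treat the upward dynamics. Fix $\epsilon$. Call a particle $(k,s)$ \textit{obstructed} if $(k,s+2\epsilon)$ is occupied or $s+2\epsilon=-1$. If such a particle is not on the leading level, then (I) forces a particle at $(k-1,s+\epsilon)$. So its own clock is blocked, and a particle at $(k-1,s-\epsilon)$ that could push it is obstructed too.

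Consider a move which is not one of the jumps in the statement. Its first particle is unobstructed, and hence so are all particles of its string. (None of them moves left from $0$, since such a particle has rate zero and its pusher would be obstructed.) For each particle $(k,s)$ of the string, the site $(k-1,s+\epsilon)$ is empty, and a particle at $(k+1,s+\epsilon)$ moves along with it. So no two particles on consecutive levels change order, and (I) is preserved.
\end{proof}

On the block $1,\dots,N$ the leading level of the upward dynamics is a single $\mathcal D$-chain. So there is no killing, and we recover the alternating construction.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.72]
\foreach \k in {1,...,5} {\draw[dotted] (0,\k)--(12.5,\k); \node[left] at (-1.1,\k) {$\k$};}
\foreach \s in {0,...,12} {\node[below] at (\s,0.2) {\small $\s$};}
\draw[gray,thick] (0,0.5)--(4,0.5)--(4,1.5)--(7,1.5)--(7,2.5)--(8,2.5)--(8,3.5)--(9,3.5)--(9,4.5)--(12,4.5)--(12,5);
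\draw[gray,thick] (0,2.5)--(2,2.5)--(2,3.5)--(5,3.5)--(5,4.5)--(6,4.5)--(6,5);
\draw[gray,thick] (0,4.5)--(0,5);
\node[left] at (0,0.5) {$\sigma_3$};
\node[left] at (0,2.5) {$\sigma_2$};
\node[left] at (0,4.5) {$\sigma_1$};
\foreach \s/\k in {4/1,2/3,5/4,0/5,6/5,12/5} {\draw[fill] (\s,\k) circle [radius=0.12];}
\foreach \s/\k in {7/2,8/3,9/4} {
\draw[fill,blue] (\s,\k) circle [radius=0.12];
\draw[blue] (\s+2,\k) circle [radius=0.12];
\draw[->,thick,blue] (\s+0.25,\k)--(\s+1.75,\k);}
\end{tikzpicture}
\caption{A pattern with five levels in doubled coordinates. The particle $(2,7)$ starts the indicated upward move at rate $c(7,8)$. The particle that arrives at $(4,11)$ undoes it by a downward move at rate $c(11,10)$. The grey paths are those of Section \ref{paths}.}\label{fig}
\end{figure}

\subsection{The law at a fixed time}

\begin{prop}\label{reversal}
Let $W(X)=\prod_{(k,s)\in X}m_s$. For all patterns $X,X'$ on the block and all $t\ge0$,
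\begin{align}\label{dual}
W(X)\,P^\uparrow_t(X,X')=W(X')\,P^\downarrow_t(X',X).
\end{align}
\end{prop}

\begin{proof}
Let $X'$ be obtained from $X$ by shifting the particles (\ref{string}) by $2\epsilon$, and let $e=s+(p+2)\epsilon$ be the new position of the highest one. This is an upward move exactly when the sites $(k-1,s+\epsilon)$ and $(k+p+1,e-\epsilon)$ are empty. The first condition says that the clock is unblocked, and the second that the string is maximal. With their roles exchanged, the same two conditions say that $X'\to X$ is a downward move, started by $(k+p,e)$ in direction $-\epsilon$. The ratio of the weights telescopes:
\begin{align*}
\frac{W(X')}{W(X)}=\frac{m_{e-\epsilon}\,m_e}{m_s\,m_{s+\epsilon}}=\frac{c(s,s+\epsilon)}{c(e,e-\epsilon)}=\frac{\mathcal L^\uparrow(X,X')}{\mathcal L^\downarrow(X',X)} .
\end{align*}

The diagonal entry of either generator at $X$ is minus the total rate of the unblocked clocks. Blocked clocks correspond to pairs of particles $(k,s),(k+1,s')$ with $|s-s'|=1$. Such a pair blocks one clock of rate $c(s',s)$ in the upward dynamics, and one clock of rate $c(s,s')$ in the downward dynamics. These rates are equal, so $\mathcal L^\uparrow(X,X)=\mathcal L^\downarrow(X,X)$.

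Thus $W(X)\mathcal L^\uparrow(X,X')=W(X')\mathcal L^\downarrow(X',X)$ for all $X,X'$. The generators are bounded, and exponentiating gives (\ref{dual}).
\end{proof}

We now use the Karlin-McGregor formula \cite{KMcoin}. Let $p_t$ be the transition function of a birth and death chain. The probability that $n$ independent copies started from $x_1<\dots<x_n$ are at $y_1<\dots<y_n$ at time $t$, without having met, is $\det[p_t(x_a,y_b)]_{a,b=1}^n$.

\begin{cor}\label{law}
For $N=2n-1$, the law of the first $N$ levels of $X(t)$ is proportional to $w^\psi$ with $\psi(x)=e^{-tx}$.
\end{cor}

\begin{proof}
The only pattern with the same top level as $X^\circ$ is $X^\circ$ itself. Indeed, the rightmost particle moves strictly left as we descend through the levels, so level $k$ lies in $\{s\le k-1\}$, where it has exactly $\bar k$ sites. By (\ref{dual}), Lemma \ref{leading} and the Karlin-McGregor formula,
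\begin{align*}
P^\uparrow_t(X^\circ,X)=\frac{W(X)}{W(X^\circ)}P_t^\downarrow(X,X^\circ)=\frac{W(X)}{W(X^\circ)}\det\big[p_t(X^N_b,a-1)\big]_{a,b=1}^n .
\end{align*}
Absorb the factors of $W(X)$ from level $N$ into the determinant, using $\pi_jp_t(j,i)=\pi_ip_t(i,j)$. Since $p_t=e^{t\mathcal D}=\Psi$ by Lemma \ref{eigen}, the result is a constant multiple of (\ref{weight}).
\end{proof}

\section{Correlation kernels}\label{correlations}

\subsection{A criterion for correlation kernels}\label{paths}

Fix $N=2n-1$ and $\psi$. We write $w$ for the weight (\ref{weight}) with each factor $\pi^k_i$ replaced by the corresponding $m_s$, which changes it by a constant factor. For a function $f$ on the sites of levels $0,\dots,N$, put
\begin{align*}
(\mathsf Af)(l,\cdot)&=f(l,\cdot)-\partial f(l+1,\cdot), && 0\le l<N,\\
\mathsf B_af&=\sum_{j\ge0}\Psi(a-1,j)\,f(N,2j), && 1\le a\le n .
\end{align*}
For $u\neq0$ define $\phi_u(l,s)=(-u)^{-\bar l}\,Q^l_{\lfloor s/2\rfloor}(u)$. Lemmas \ref{ladder} and \ref{eigen} say that
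\begin{align}\label{wave}
\mathsf A\phi_u=0,\qquad \mathsf B_a\phi_u=\psi(u)\,\frac{Q_{a-1}(u)}{(-u)^{n}} .
\end{align}
Let $\delta_z$ be the indicator function of the site $z$.

\begin{prop}\label{criterion}
The sum $Z=\sum_Xw(X)$ converges absolutely. Suppose that for each site $z$ on levels $1,\dots,N$ we have a function $K_z$ such that:
\begin{itemize}
\item[\textnormal{(K1)}] $K_z=0$ on level $0$;
\item[\textnormal{(K2)}] $\mathsf AK_z=\delta_z$ on levels $0,\dots,N-1$;
\item[\textnormal{(K3)}] $\mathsf B_a(\delta_z-K_z)=0$ for $1\le a\le n$.
\end{itemize}
Then, for every finite set $S$ of such sites,
\begin{align}\label{corr}
\sum_{X\supset S}w(X)=Z\det\big[K_z(z')\big]_{z,z'\in S}.
\end{align}
\end{prop}

The proof uses the Lindstr\"om-Gessel-Viennot lemma \cite{Lindstrom}, \cite{GV}. In a finite acyclic directed graph with edge weights, let $G_v(v')$ be the total weight of the paths from $v$ to $v'$, where a path of length zero has weight $1$. Take distinct sources $v_1,\dots,v_r$ and distinct sinks $v'_1,\dots,v'_r$; a vertex may be both. Then $\det[G_{v_a}(v'_b)]$ is the sum, over permutations $\rho$ and vertex-disjoint families of paths $v_a\to v'_{\rho(a)}$, of $\operatorname{sgn}\rho$ times the weight of the family.

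\begin{proof}
\textit{The graph.} Its vertices are the sites on levels $1,\dots,N$, sinks $\tau_1,\dots,\tau_n$, and for each $0\le k<N$ a \textit{rail} $\{[k,s]:s\in\mathbb N\}$ lying between levels $k$ and $k+1$. Its edges, with their weights, are
\begin{align*}
[k,s]\xrightarrow{1}[k,s+1],\qquad [k-1,s]\xrightarrow{1}(k,s)\xrightarrow{m_s}[k,s],\qquad (N,2j)\xrightarrow{\Psi(a-1,j)}\tau_a ,
\end{align*}
whenever both endpoints exist. The sources $\sigma_a=[N+1-2a,0]$, $1\le a\le n$, are the origins of the even rails.

In a disjoint family of paths from the sources to the sinks, regard the visited sites as particles. On rail $k$ the paths occupy intervals. These begin at the particles of level $k$, and also at $0$ if $k$ is even, and they end at the particles of level $k+1$. Their disjointness is exactly condition (I). The path from $\sigma_b$ reaches level $N$ at its $b$-th particle from the left. So the signed weights of the families that visit a given pattern $X$ add up to $w(X)$.

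Let $v$ be a source or a site. View $G_v$ as a function on sites which vanishes on level $0$, and set $\delta_v=0$ if $v$ is a source. Splitting a path at the point where it joins rail $l$ gives
\begin{align}\label{green}
(G_v-\delta_v)(l+1,s)=\mathbf 1\big(v=[l,0]\big)+\sum_{s'<s}m_{s'}\,G_v(l,s'),
\end{align}
where the sum is over sites of level $l$. Also $G_v(\tau_a)=\mathsf B_aG_v$.

\textit{Convergence.} We have $\phi_{-1}\ge1$, and telescoping $\mathsf A\phi_{-1}=0$ gives $\sum_{s'<s}m_{s'}\phi_{-1}(l,s')\le\phi_{-1}(l+1,s)$. By (\ref{green}) and induction on $l$, we get $0\le G_v\le C_v\phi_{-1}$ on sites, for a constant $C_v$. By Lemma \ref{eigen}, the weights of the paths from $v$ to $\tau_a$ are absolutely summable. Hence so is $w$. Restricting the graph to $s\le L$ and letting $L\to\infty$ shows that the Lindstr\"om-Gessel-Viennot lemma holds for it. In particular $Z=\det[\mathsf B_bG_{\sigma_a}]_{a,b=1}^n$.

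\textit{One determinant.} Add the sites of $S$ both to the sources and to the sinks. In a disjoint family each of them must be a path of length zero, which all other paths avoid. Therefore
\begin{align}\label{bordered}
\sum_{X\cap S=\emptyset}w(X)=\det\begin{pmatrix}\mathsf B_bG_{\sigma_a}&G_{\sigma_a}(z')\\ \mathsf B_bG_z&G_z(z')\end{pmatrix}_{1\le a,b\le n;\ z,z'\in S}.
\end{align}

\textit{A row operation.} Applying $\partial$ to (\ref{green}) gives $\mathsf A(G_v-\delta_v)=-\delta_v$. Let $V$ be the space of solutions of $\mathsf Af=0$ that vanish on level $0$. Such a solution is determined, level by level, by its $n$ values $f(1,0),f(3,0),\dots,f(N,0)$. The $n$ functions $G_{\sigma_a}$ lie in $V$, and they are linearly independent because their lowest non-zero levels differ. So they span $V$.

By (K1) and (K2), the function $G_z-(\delta_z-K_z)$ lies in $V$. By subtracting a combination of the first $n$ rows, we may therefore replace $G_z$ with $\delta_z-K_z$ in (\ref{bordered}). By (K3) the lower left block then vanishes, and so
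\begin{align*}
\sum_{X\cap S=\emptyset}w(X)=Z\det\big[\delta_z(z')-K_z(z')\big]_{z,z'\in S}.
\end{align*}
Inclusion-exclusion over the subsets of $S$ gives (\ref{corr}).
\end{proof}

\subsection{Verification of the kernel}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainpsi}]
Let $z$ be position $i$ on level $k$, and put $d\nu=\pi^k_iQ^k_i\,d\mathfrak w^k$. For a site $z'$ on level $l\ge0$, define $K_z(z')=E(z')-F(z')$, where
\begin{align*}
E(z')&=\mathbf 1(l\le k)\int(-x)^{\bar k}\phi_x(z')\,d\nu(x),\\
F(z')&=\int(-x)^{\bar k}\psi(x)\left[\frac1{2\pi\mathsf i}\oint_{\mathsf C}\frac{\phi_u(z')}{\psi(u)}\frac{du}{u-x}\right]d\nu(x).
\end{align*}
The integrand of $E$ is a polynomial in $x$. For $l\ge1$, comparison with (\ref{kernel}) gives $K_z(z')=(-1)^{\bar k-\bar l}\mathcal K^\psi(z;z')$. These signs do not change the determinant in (\ref{corr}). We check the three conditions.

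(K1) On level $0$ the function $\phi_u(z')$ is a polynomial in $u$. So $F=E$ there by Cauchy's formula.

(K2) By (\ref{wave}), $\mathsf AF=0$ on all levels and $\mathsf AE=0$ on levels $l<k$. By orthogonality, $E=\delta_z$ on levels $l\ge k$. Hence $\mathsf AE=\delta_z$ on these levels too.

(K3) On level $N$ we have $\delta_z-K_z=F$. By (\ref{wave}) and uniform convergence on $\mathsf C$, applying $\mathsf B_a$ turns the square bracket into
\begin{align*}
\frac1{2\pi\mathsf i}\oint_{\mathsf C}\frac{Q_{a-1}(u)}{(-u)^n(u-x)}\,du .
\end{align*}
This vanishes, because all poles lie inside $\mathsf C$ and the integrand is $O(|u|^{-2})$ at infinity.

Thus (\ref{corr}) holds. Taking $S=X^\circ$ in it shows that $Z=0$ would force $w(X^\circ)=0$. But $w(X^\circ)$ is a positive multiple of the Gram determinant $\det[\int\psi\,Q_aQ_b\,d\mathfrak w]_{a,b=0}^{n-1}$, which is positive. This proves Theorem \ref{mainpsi}. Theorem \ref{main} follows from it and Corollary \ref{law}, on choosing $N$ at least as large as all the levels involved.
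\end{proof}

\section{Further results}\label{further}

\subsection{Zeros of $\psi$ and unbounded rates}

Let $T^l_j$ be the Taylor polynomial of order $\bar l-1$ of $Q^l_j/\psi$ at $0$. Taking the residues at $u=0$ and $u=x$ in (\ref{kernel}) gives
\begin{align}\label{single}
\mathcal K^\psi(k,i;l,j)=\int\pi^k_iQ^k_i(x)\,x^{\bar k-\bar l}\Big[\psi(x)T^l_j(x)-\mathbf 1(k<l)\,Q^l_j(x)\Big]d\mathfrak w^k(x).
\end{align}
The integrand is entire, and the formula makes sense whenever $\psi(0)\neq0$.

\begin{rmk}\label{border}
Let $\mathfrak I$ be compact and let $\psi(x)=e^{-tx}\prod_r(1-\alpha_rx)$ be a finite product with $0\le\alpha_r\le1/I^+$. This includes all parameters allowed in \cite{A}. If some $\alpha_r$ equals $1/I^+$, then Theorem \ref{mainpsi} holds with the kernel (\ref{single}). To see this, apply (\ref{corr}) to $\psi(\theta x)$ and let $\theta\uparrow1$. The bounds in the proof of Lemma \ref{eigen} are uniform in $\theta\le1$, so dominated convergence applies, and the Gram determinant is still positive at $\theta=1$.

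The normalized weights are consistent in $N$, since the kernel does not depend on $N$. They are also non-negative. Indeed, in $\Psi=e^{t\mathcal D}\prod_r(1+\alpha_r\mathcal D)$ every factor has non-negative minors. For the first factor this is the Karlin-McGregor formula. The others are tridiagonal, entrywise non-negative and positive semidefinite on $\ell^2(\pi)$, and every minor of a tridiagonal matrix is a product of entries and principal minors. This last argument is the one in \cite[Proposition 2]{Kuan}.
\end{rmk}

For the rest of the paper we drop compactness, and assume instead that the $\mathcal D$-chain and the $\hat{\mathcal D}$-chain do not explode. The upward and downward dynamics then do not explode either. This follows level by level, starting from the leading one: between the finitely many jumps of the preceding level, each particle moves as its own chain confined to an interval. The next statement removes the compactness assumption, as \cite{A} expected to be possible.

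\begin{cor}
Suppose that $\mathfrak w$ is the only measure on $[0,\infty)$ with its moments. Then Theorem \ref{main} holds, with the kernel written as (\ref{single}), whether or not $\mathfrak I$ is compact.
\end{cor}

\begin{proof}
Replace $\lambda_i$ and $\mu_i$ by $1$ for $i>L$. The new spectral measure $\mathfrak w_L$ has compact support, so Theorem \ref{main} applies. As $L\to\infty$, the law of finitely many levels at time $t$ converges to the original one, by non-explosion. Each $\pi_i^k$, each $Q_i^k$ and each moment $\int x^pd\mathfrak w_L$ eventually equals its original value, since the $p$-th moment of $\mathfrak w$ is $(-\mathcal D)^p(0,0)$. By the method of moments, $\int f\,d\mathfrak w_L\to\int f\,d\mathfrak w$ for every continuous $f$ of polynomial growth on $[0,\infty)$. The integrand of (\ref{single}) is such a function.
\end{proof}

\subsection{Intertwinings}

Finally we recover \cite[Theorem 1.1]{A}, by the argument that Warren \cite[Section 3]{Warren} gave for Brownian motions. Take a block of two levels, with lower configuration $y$ and upper configuration $x$, and write $y\prec x$ if they interlace. Let $P^-_t$ and $P^+_t$ be the transition functions of independent chains on the lower and on the upper level, killed as in Lemma \ref{leading}. Put $\Lambda(x,y)=\mathbf 1(y\prec x)W(y)$. We also allow chains on $\mathbb Z$, for which Section \ref{dynamics} applies with all mention of the wall deleted.

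\begin{prop}
For all $t\ge0$ we have $P^+_t\Lambda=\Lambda P^-_t$.
\end{prop}

\begin{proof}
The identity between the generators in the proof of Proposition \ref{reversal} does not need bounded rates. It still implies (\ref{dual}): write each transition probability as a sum over finite sequences of jumps, integrated over the holding times, and reverse each sequence. Thus
\begin{align*}
W(y)W(x)\,P^\uparrow_t\big((y,x),(y',x')\big)=W(y')W(x')\,P^\downarrow_t\big((y',x'),(y,x)\big).
\end{align*}
Fix $x$ and $y'$, and sum over $y\prec x$ and $x'\succ y'$. By Lemma \ref{leading}, the left side gives $W(x)(\Lambda P^-_t)(x,y')$ and the right side gives $\sum_{x'}W(x')P^+_t(x',x)\Lambda(x',y')$. The latter equals $W(x)(P^+_t\Lambda)(x,y')$, because $P^+_t$ is reversible for $W$.
\end{proof}

\end{document}
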